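\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the decomposability of central simple algebras of degree at least sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In several small degrees, the decomposability of an algebra with involution is equivalent to the vanishing of a cohomological invariant. We show that such criteria fail in every prime power degree $p^n\geq 16$ with $n\geq 2$. We construct a division algebra of degree $p^n$ and exponent $p$ whose generic splitting kills no Galois cohomology class of degree at least three, and which is indecomposable if $p$ is odd, and not a product of quaternion algebras if $p=2$. The base field has cohomological dimension at most three and no proper extension of degree prime to $p$. Hence the theorem of Garibaldi, Parimala and Tignol on symplectic involutions of degree eight has no analogue in any higher degree $2^n$. We also show that the converse of Karpenko's indecomposability criterion fails in all these degrees.
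\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Convention. }We fix an algebraically closed field $k$ of characteristic zero, and all fields are extensions of $k$. We also fix a prime $p$ and an integer $n\geq 2$, and we set $q=p^n$.

A central simple algebra is \textit{decomposable} if it is a tensor product of two central simple algebras of degree at least two. It is \textit{totally decomposable} if it is a tensor product of algebras of prime degree. For an algebra with involution, the factors are required to be stable under the involution. A recurring aim of the theory is to recognize these properties from cohomological invariants.

This has been achieved in several small degrees. Degree four is treated by Knus, Parimala and Sridharan \cite{KPS} for involutions of the first kind, and by Karpenko and Qu\'eguiner \cite{KQ} for unitary involutions. Berhuy \cite{Ber} has recently obtained a criterion for anti-automorphisms of split algebras of degree four. He also asks whether some family of cohomological invariants detects the decomposability of non-symmetric bilinear spaces of dimension four, and finds that the answer is negative. We study the same question for division algebras and symplectic involutions of higher degree. The model for a positive answer is the following.

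\begin{thm*}[\cite{GPT}]
Symplectic involutions of degree eight have an invariant $\Delta(A,\sigma)\in H^3(F,\mathbb{Z}/2\mathbb{Z})$, which vanishes if and only if $(A,\sigma)$ is totally decomposable.
\end{thm*}

The class of $\Delta(A,\sigma)$ modulo $[A]\cup F^\times$ depends only on $A$, and obstructs the decomposability of $A$. It is studied further in \cite{Bar} and, in characteristic two, in \cite{QT}.

Indecomposable division algebras of prime exponent were first constructed by Amitsur, Rowen and Tignol \cite{ART} for $p=2$, and by Tignol \cite{Ti} for odd $p$. For algebras of prime exponent, an obstruction of degree three is available whatever the degree of the algebra. It comes from the two results below, where $\SB(A)$ denotes the Severi--Brauer variety of $A$.

\begin{thm*}[Karpenko, {\cite[Propositions 5.1 and 5.3]{Kar}}]
Let $A$ be a central simple algebra of exponent $p$. If $A$ has index $p$, or is a decomposable division algebra, then $\CH^2(\SB(A))$ is torsion-free. If $q\neq 4$ and $A$ is the generic division algebra of degree $q$ and exponent $p$, this group has non-zero torsion.
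\end{thm*}

\begin{thm*}[Peyre, \cite{Pe}]
Let $A$ be a central simple $F$-algebra, and let $X=\SB(A)$. The kernel of $H^3(F,\QZ(2))\to H^3(F(X),\QZ(2))$, taken modulo $[A]\cup F^\times$, is isomorphic to the torsion subgroup of $\CH^2(X)$.
\end{thm*}

Obstructions of this kind survive extensions of degree prime to $p$. It is therefore fair to test them over \textit{$p$-special} fields, that is, fields all of whose finite extensions have degree a power of $p$. Let $D$ be a division algebra of degree $q$ and exponent $p$ over such a field.

\textbf{Question 1. }If $\CH^2(\SB(D))$ is torsion-free, must $D$ be decomposable?

If the answer is no, one may look for further invariants. We allow them to have any degree $d\geq 3$, to take values in quotients of cohomology groups, and to be defined only when earlier invariants vanish (Definition \ref{definv}).

\textbf{Question 2. }Is there a family of cohomological invariants whose vanishing forces $D$ to be totally decomposable?

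\textbf{Question 3. }Is there such a family for symplectic involutions of degree $2^n$?

We will answer the three questions negatively for all $q\geq 16$, that is, in all cases except $q=4,8,9$ (Corollaries \ref{q1}, \ref{q2} and \ref{q3}). The cohomological invariants of these objects have not been classified, and we will not need a classification. Their values always die over the function field of $\SB(D)$, so the following result is enough (Theorem \ref{main}).

\begin{thm*}
Assume that $q\geq 16$. There exist a $p$-special field $F$ of cohomological dimension at most three, and a central division $F$-algebra $D$ of degree $q$ and exponent $p$, such that:
\begin{enumerate}
\item the map $H^d(F,\QZ)\to H^d(F(\SB(D)),\QZ)$ is injective for all $d\geq 3$;
\item $D$ is not a tensor product of two algebras of degree at least three.
\end{enumerate}
In particular, $D$ is indecomposable if $p$ is odd, and it is not a product of quaternion algebras if $p=2$.
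\end{thm*}

The closest earlier result is due to Barry \cite{Bar}, who found an indecomposable algebra of degree eight and exponent two over a field of cohomological $2$-dimension three. His algebra is indecomposable because the torsion in $\CH^2$ survives, whereas here this torsion has to disappear. Torsion in higher codimension was found by Baek \cite{Bae} for generic algebras, where Karpenko's obstruction is also present. For $p=2$, cohomological dimension three is optimal: by a theorem of Merkurjev \cite[Th\'eor\`eme 3]{Kah}, division algebras of exponent two are totally decomposable in cohomological dimension two.

Our proof uses a second obstruction. If $D$ is a product of two algebras of degree at least three, then $\SB(D)$ carries a certain cycle of codimension $2p+1$, and the existence of this cycle forces $\CH^2$ to be torsion-free. To show that the converse fails, we start from Karpenko's algebra and split the symbols of degree three one at a time. The torsion in $\CH^2$ must eventually disappear. We stop at the first step where it does, and prove that this step cannot also create the cycle of codimension $2p+1$.

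The paper is arranged as follows. Section \ref{sec-lemmas} introduces some linear forms on the Grothendieck group of $\SB(D)$, and Section \ref{sec-obs} uses them to define the second obstruction. Section \ref{sec-norm} studies the effect of splitting a symbol. The examples are constructed in Section \ref{sec-main}, and Questions 2 and 3 are answered in Section \ref{sec-inv}.

{\bf Notation. }Let $\Lambda=\mathbb{Z}_{(p)}$. For a smooth quasi-projective variety $V$, the groups $\CH(V)$ and $K(V)=K_0(V)$ are taken with coefficients in $\Lambda$. This does not change the torsion in $\CH(\SB(D))$, which is killed by $q$. We write $T^i(V)\subset K(V)$ for the submodule generated by the sheaves supported in codimension at least $i$. This filtration is compatible with products, pull-backs and proper push-forwards. So are the natural surjections $\CH^i(V)\to T^i(V)/T^{i+1}(V)$, which are bijective for $i\leq 2$ (see \cite[Chapter 15]{Ful}). A bar denotes extension of scalars to an algebraic closure. Since all roots of unity lie in $k$, we omit Tate twists in Galois cohomology.

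\section{Some lemmas on Severi--Brauer varieties}\label{sec-lemmas}

From now on, $q\geq 16$. We fix a central division algebra $D$ of degree $q$ and exponent $p$ over a field $E_0$, and we set $X=\SB(D)$. The letters $E,E',F,L$ denote extensions of $E_0$.

Let $\xi$ be the class of $\mathscr{O}(-1)$ on $\overline{X}\simeq\mathbb{P}^{q-1}$, and let $h=1-\xi$. Then $K(\overline{X})=\Lambda[\xi]/(h^q)$. By Quillen's theorem \cite[\S 8]{Qu}, $K(X_E)$ is the subring with basis $\mathrm{ind}(D_E^{\otimes m})\xi^m$, $0\leq m<q$. We may thus view all the groups
\[ T^i_E=T^i(X_E) \]
inside the same ring $K(\overline{X})$. Elements of $T^i_E$ are divisible by $h^i$.

These groups increase with $E$ and commute with directed unions of fields. If $L/E$ is finite, the norm map gives $[L:E]\,T^i_L\subset T^i_E$. In particular, algebraic extensions of degree prime to $p$ do not change them.

\textbf{Notation. }Consider the ring
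\[ R=\Bigl\{f=\sum_m f_m\xi^m\in\Lambda[\xi] \ \Big|\ f_m\in q\Lambda \mbox{ whenever } p\nmid m\Bigr\}. \]
For $f\in R$ and $j\geq 0$, we set
\[ \partial_jf=\sum_m\binom{m}{j}f_m\xi^m\in R,\qquad \eps_j(f)=(\partial_jf)(1)\in\Lambda, \]
\[ \psi_j(f)=\sum_{p\nmid m}m^2\binom{m}{j}\frac{f_m}{q}\in\mathbb{F}_p. \]
Thus $\psi_j=\psi_0\circ\partial_j$, and $\eps_j(f)$ is the coefficient of $(\xi-1)^j$ in $f$. We also set $y=1-\xi^p$, and $c_i=\binom{q}{i}h^i$ for $1\leq i\leq q$.

\begin{lem}\label{forms}
\begin{enumerate}
\item For all $f,g\in R$, we have
\[ \psi_j(fg)=\sum_{a=0}^j\bigl(\psi_a(f)\eps_{j-a}(g)+\eps_a(f)\psi_{j-a}(g)\bigr). \]
\item Each $c_i$ lies in $R$. Moreover, $\psi_0(c_2)=-1$, and $\psi_j(c_i)=0$ if $i\geq j+3$.
\item The algebra $D_E$ is a division algebra if and only if $K(X_E)$ is the image of $R$. This image is $R/h^qR$, and $\psi_j$ and $\eps_j$ are well-defined on it for $j\leq q-3$.
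\end{enumerate}
\end{lem}

\begin{proof}
Write $f=f'+qf''$, where $f'\in\Lambda[\xi^p]$ and $f''$ only involves exponents prime to $p$, and do the same for $g$. Then
\[ fg=f'g'+q(f'g''+f''g')+q^2f''g''. \]
The form $\psi_0$ kills the first and last terms. Since $f'(1)\equiv f(1)$ and $g'(1)\equiv g(1)$ modulo $p$, we obtain $\psi_0(fg)=\psi_0(f)g(1)+f(1)\psi_0(g)$. The identity
\begin{equation}\label{taylor}
f(\xi(1+z))=\sum_j(\partial_jf)(\xi)z^j
\end{equation}
gives $\partial_j(fg)=\sum_a\partial_af\,\partial_{j-a}g$, and $(1)$ follows.

For $m\geq 1$, the coefficient of $\xi^m$ in $c_i$ is $(-1)^m\frac{q}{m}\binom{q-1}{i-1}\binom{i-1}{m-1}$. Hence $c_i\in R$, and
\[ \psi_j(c_i)=\binom{q-1}{i-1}\sum_{m=1}^{i}(-1)^m\binom{i-1}{m-1}m\binom{m}{j}, \]
the terms with $p\mid m$ being zero in $\mathbb{F}_p$. The sum is a finite difference of order $i-1$ of a polynomial of degree $j+1$. It vanishes if $i\geq j+3$, and equals $1$ if $(i,j)=(2,0)$. This proves $(2)$.

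The polynomial $h^q=c_q$ lies in $R$, has leading coefficient $\pm1$, and has degree divisible by $p$. Euclidean division of an element of $R$ by $h^q$ therefore has quotient and remainder in $R$. So the image of $R$ is $R/h^qR$, and the first claim of $(3)$ is Quillen's theorem. By $(1)$ and $(2)$, the forms $\psi_j$ and $\eps_j$ vanish on $h^qR$ for $j\leq q-3$.
\end{proof}

In the rest of this section, $D_E$ is a division algebra, and elements of $K(X_E)$ are represented by polynomials of degree less than $q$.

\begin{lem}\label{degree}
If $0<j\leq n(p-1)$ and $f\in T^j_E$, then $\eps_j(f)\in p\Lambda$.
\end{lem}

\begin{proof}
Write $f=h^jg$, so that $\eps_j(f)=\pm g(1)$. Let $\zeta$ be a primitive $p$-th root of unity. Then
\[ (1-\zeta)^jg(\zeta)=f(\zeta)-f(1)=\sum_{p\nmid m}f_m(\zeta^m-1) \]
is divisible by $q(1-\zeta)$, hence by $(1-\zeta)^{n(p-1)+1}$. Therefore $1-\zeta$ divides $g(\zeta)$, and $p$ divides $g(1)$.
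\end{proof}

\begin{lem}\label{lower}
We have $\partial_jT^i_E\subset T^{i-j}_E$ for $j<q$. Consequently, if $\psi_0(T^3_E)=0$, then $\psi_j(T^{j+3}_E)=0$ for all $j\leq q-3$.
\end{lem}

\begin{proof}
The second projection $\mathrm{pr}_2:(X\times X)_E\to X_E$ is a projective bundle. Its tautological line bundle has geometric class $\lambda=\xi_1\xi_2^{-1}$, where $\xi_1,\xi_2$ are the two pull-backs of $\xi$. The projective bundle theorem for Chow groups and a descending induction on $i$ give
\[ T^i((X\times X)_E)=\sum_{j<q}(\lambda-1)^j\,\mathrm{pr}_2^*\,T^{i-j}_E. \]
If $f\in T^i_E$, this group contains $\mathrm{pr}_1^*f=f(\xi_2\lambda)$, which equals $\sum_{j<q}(\partial_jf)(\xi_2)(\lambda-1)^j$ by \eqref{taylor}. The elements $(\lambda-1)^j$, $j<q$, form a basis of $K(\overline{X}\times\overline{X})$ over $\mathrm{pr}_2^*K(\overline{X})$, so we may compare coefficients.
\end{proof}

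The next statement is a variant of the computations of \cite[\S 4]{Kar}.

\begin{prop}\label{torsion}
The group $\CH^2(X_E)$ is torsion-free if and only if $\psi_0(T^3_E)\neq 0$.
\end{prop}

\begin{proof}
Give $y$ weight $1$ and $c_i$ weight $i$, and let $I_m$ be the span of the monomials of weight at least $m$ in these elements. We have $y\in T^1_E$ and $c_i=\pm\gamma^i(q\xi-q)\in T^i_E$. Hence $I_m\subset T^m_E$.

The ring $R$ is generated by $\xi^p$ and the elements $\binom{q}{i}\xi^i$ for $0<i<p$. The latter are linear combinations of $1,c_1,\ldots,c_i$, so $I_0=K(X_E)$. Next,
\[ c_1-\frac{q}{p}\,y=\sum_{i=2}^p(-1)^i\,\frac{q}{p}\binom{p}{i}h^i\in I_2, \]
because $\frac{q}{p}\binom{p}{i}$ and $\binom{q}{i}$ have the same $p$-adic valuation. It follows that
\[ I_0=\Lambda+\Lambda y+I_2,\qquad I_2=\Lambda y^2+\Lambda t+I_3,\qquad\mbox{where } t=c_2-\frac{1}{p^2}\binom{q}{2}y^2. \]
Since $\eps_0$ and $\eps_1$ vanish on $T^2_E$, we get $T^2_E=I_2$.

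The form $\eps_2$ induces the restriction map from $\CH^2(X_E)=T^2_E/T^3_E$ to $\CH^2(\overline{X})=\Lambda$, whose kernel is the torsion subgroup. As $\eps_2(y^2)=p^2$ and $\eps_2(t)=0$, this subgroup is generated by the class of $t$.

By Lemma \ref{forms}, $\psi_0$ vanishes on $y^2$ and on $I_3$, and $\psi_0(t)=-1$. So $t\in T^3_E$ implies $\psi_0(T^3_E)\neq 0$. Conversely, let $f\in T^3_E$ with $\psi_0(f)\neq 0$. Since $\eps_2(f)=0$, we have $f\in\beta t+I_3$ for some $\beta\in\Lambda$. Applying $\psi_0$ shows that $\beta$ is a unit, and so $t\in T^3_E$.
\end{proof}

\section{A second obstruction to decomposability}\label{sec-obs}

By Proposition \ref{torsion}, Karpenko's criterion says that a decomposition of $D$ produces a cycle of codimension at least three on which $\psi_0$ does not vanish. We now prove similar statements for other forms $\psi_j$. As in \cite{Kar}, a norm argument reduces us to factors of small degree.

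\begin{thm}\label{obstruction}
Assume that $D_E$ is a division algebra.
\begin{enumerate}
\item If $D_E$ is a tensor product of two algebras of degree at least three, then $\psi_p(T^{2p+1}_E)\neq 0$.
\item If $p=2$ and $D_E$ is decomposable, then $\psi_4(T^7_E)\neq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $E$ is $p$-special. Write $D_E=D_1\otimes_E D_2$. A maximal subfield of $D_i$ is a tower of extensions of degree $p$, so $D_i$ has subfields of every degree dividing $\deg(D_i)$. Given divisors $a$ of $\deg(D_1)$ and $c$ of $\deg(D_2)$, we can therefore find a subfield $L=L_1\otimes_EL_2$ of $D_E$, of degree $q/ac$, over which $D_1$ and $D_2$ are Brauer equivalent to algebras $B_1$ and $B_2$ of degrees $a$ and $c$.

- Case (i): statement $(1)$ for odd $p$, and statement $(2)$. We take $a=p$, and we choose $c$ and an auxiliary multiple $i$ of $c$ as follows:
\[ (c,i)=(p,3p)\ \mbox{ if }p\geq 5,\qquad (9,9)\ \mbox{ if }p=3,\qquad (8,8)\ \mbox{ if }p=2. \]
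Since $q\geq 16$, we can arrange that $c$ divides $\deg(D_2)$. If $p=2$ and both factors have degree four, this uses Albert's theorem that they are biquaternion algebras \cite[(16.1)]{KMRT}.

Let $S=\SB(B_1)$. The Brauer obstruction to defining the line bundle $\mathscr{O}(-1)\boxtimes\mathscr{O}(1)$ on $X_L\times S$ is $\pm[B_2]$. If $\lambda$ denotes its class, then $c\lambda$ is the class of a vector bundle of rank $c$ on $X_L\times S$. Hence $(\lambda-1)^c=\gamma^c(c\lambda-c)$ lies in $T^c(X_L\times S)$, and $(1-\lambda)^i\in T^i(X_L\times S)$. We push this class forward to $X_L$ and take the norm to $X_E$. The result is
\[ w=\frac{q}{pc}\sum_{m=0}^i(-1)^m\binom{i}{m}\binom{m+p-1}{p-1}\xi^m\in T_E^{i-p+1}. \]
Set $j=i-2p$. Then $(j,i-p+1)$ is $(p,2p+1)$ if $p$ is odd, and $(4,7)$ if $p=2$. Using $m\binom{i}{m}=i\binom{i-1}{m-1}$ and $m\binom{m+p-1}{p-1}=p\binom{m+p-1}{p}$, we find
\[ \psi_j(w)=\frac{i}{c}\sum_{p\nmid m}(-1)^m\binom{i-1}{m-1}\binom{m+p-1}{p}\binom{m}{j}. \]
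Write $i=p(u+1)$, and $m=pr+s$ with $0\leq r\leq u$ and $1\leq s\leq p-1$. By Lucas's theorem, the three binomial coefficients are congruent modulo $p$ to $(-1)^{s-1}\binom{u}{r}$, $r+1$ and $\binom{r}{u-1}$ respectively. Summing over $s$, we get
\[ \psi_j(w)=\frac{i}{c}\sum_{r=0}^u(-1)^r\binom{u}{r}(r+1)\binom{r}{u-1}=(-1)^u\,\frac{iu}{c}. \]
This equals $6$ if $p\geq 5$, $2$ if $p=3$, and $-3$ if $p=2$. It is non-zero in $\mathbb{F}_p$ in each case.

- Case (ii): statement $(1)$ for $p=2$. We take $a=c=4$. By Albert's theorem, $B=B_1\otimes_LB_2$ is a product of four quaternion algebras. Hence $B\times B$ is the even Clifford algebra of a quadratic form of dimension ten and trivial discriminant over $L$. A component of the variety of maximal totally isotropic subspaces of this form embeds in $\SB(B)$, as a twisted form of the spinor variety of dimension ten in $\mathbb{P}^{15}$. By Weyl's dimension formula, the Hilbert series of the spinor variety is
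\[ \frac{1+5z+5z^2+z^3}{(1-z)^{11}}=\frac{P(z)}{(1-z)^{16}},\qquad P(z)=1-10z^2+16z^3-16z^5+10z^6-z^8. \]

Since $D_L\simeq\mathrm{M}_{q/16}(B)$, there is a rational map $X_L\dashrightarrow\SB(B)$ which is geometrically a linear projection. The closure of the preimage of the spinor variety is geometrically a cone defined by the same equations. It has codimension five, and its class is $P(\xi)$. Taking the norm gives $w=\frac{q}{16}P(\xi)\in T^5_E$. Finally, $\psi_2(w)=9\binom{3}{2}-25\binom{5}{2}$ is odd.
\end{proof}

\section{Norm varieties and the topological filtration}\label{sec-norm}

Let $\theta=(a_1)\cup\cdots\cup(a_d)\in H^d(E,\mathbb{Z}/p\mathbb{Z})$ be a non-zero symbol of degree $d\geq 3$, and set
\[ b=\frac{p^{d-1}-1}{p-1}. \]
By a \textit{norm variety} of $\theta$, we mean a smooth projective model $Z$ of its standard norm variety. It is geometrically integral, and has the three properties below. The first two come from the work of Rost and Voevodsky (see \cite{Vo} and \cite[\S\S 3--4]{KM}). The third is due to Karpenko and Merkurjev \cite[Theorems 1.2 and 4.3]{KM}.

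\begin{enumerate}
\item[(N1)] We have $\theta_L=0$ if and only if $Z_L$ has a closed point of degree prime to $p$.
\item[(N2)] There is an idempotent correspondence $\rho\in\CH^{\dim Z}(Z\times Z)$ such that the motive $(Z,\rho)_L$ is isomorphic to $\bigoplus_{r=0}^{p-1}\Lambda(rb)$ whenever $\theta_L=0$.
\item[(N3)] The map $\CH^i(X_E)\to\CH^i(X_{E(Z)})$ is surjective for $i<b$. If $\theta_{E(X)}\neq 0$, it is also surjective for $i=b$.
\end{enumerate}

By (N2), if $\theta_L=0$, then $\rho\,\CH(Z_L)$ is free with one generator in each codimension $0,b,\ldots,(p-1)b$, and does not change when $L$ is enlarged.

Property (N3) is not enough to control $T^i_{E(Z)}$, since this group involves cycles of all codimensions above $i$. The next proposition supplies the missing bound. It refines, in our setting, the known splitting of these motives in $K$-theory (see \cite{VY} and \cite{SS}).

\begin{prop}\label{loss}
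For all $i$, we have $T^i_{E(Z)}\subset T^{i-p+1}_E$.
\end{prop}

\begin{proof}
Let $e=\dim Z$. Under composition of correspondences, $T^e(Z\times Z)$ is a ring in which $T^{e+1}(Z\times Z)$ is a nilpotent ideal. The image of $\rho$ in the quotient therefore lifts to an idempotent $\pi\in T^e(Z\times Z)$. This idempotent acts on $K(Z)$ and on $K(X_E\times Z)$. It preserves the filtrations, and acts as $\rho$ on the graded groups.

The class $v=\pi(1)\in K(Z)$ has rank one. Moreover, $\rho$ kills $\CH^m(\overline{Z})$ for $0<m<b$, so $\pi T^m(\overline{Z})\subset T^{m+1}(\overline{Z})$ for these $m$. Since $\pi$ is idempotent, we get $\pi T^1(\overline{Z})\subset T^b(\overline{Z})$.

Let $f_0\in T^i_{E(Z)}$, and lift it to $f\in T^i(X_E\times Z)$. In the ring $K(\overline{X}\times\overline{Z})=K(\overline{X})\otimes K(\overline{Z})$, we have $f\in f_0\otimes 1+K(\overline{X})\otimes T^1(\overline{Z})$. Therefore
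\begin{equation}\label{pif}
\pi f\in f_0\otimes v+K(\overline{X})\otimes T^b(\overline{Z}).
\end{equation}

\textbf{Claim. }There exists $s\in T^{e-p+1}(Z)$ such that the Euler characteristic $\chi(vs)$ is a unit of $\Lambda$.

Granting the claim, the push-forward of $(\pi f)s$ to $X_E$ lies in $T^{i-p+1}_E$. Since $b>p-1$, we have $s\,T^b(\overline{Z})=0$. By \eqref{pif}, this push-forward is $\chi(vs)f_0$, and the proposition follows.

To prove the claim, let $S$ be the Severi--Brauer variety of the symbol algebra $(a_1,a_2)$ of degree $p$, which is a division algebra because $\theta\neq0$. The field $E(S)$ splits $\theta$, so $Z_{E(S)}$ has a closed point of degree prime to $p$. Let $\Gamma\subset S\times Z$ be its closure, and let $s$ be the push-forward of $[\mathscr{O}_\Gamma]$ to $Z$. As $\dim\Gamma=p-1$, we have $s\in T^{e-p+1}(Z)$.

By the projection formula, $\chi(vs)=\chi(g)$, where $g\in K(S)$ is the push-forward of $v[\mathscr{O}_\Gamma]$. The rank of $g$ is prime to $p$. By Quillen's theorem,
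\[ g=g_0+p\sum_{m=1}^{p-1}g_m[\mathscr{O}(-m)]\quad\mbox{ with }g_0,\ldots,g_{p-1}\in\Lambda. \]
Thus $\chi(g)=g_0$ is congruent to the rank of $g$ modulo $p$, and is a unit.
\end{proof}

\begin{coro}\label{stable}
We have $T^i_{E(Z)}=T^i_E$ for $i\leq b-p+1$. If $\theta_{E(X)}\neq 0$, the same holds for $i=b-p+2$.
\end{coro}

\begin{proof}
Let $m=b$ in the first case, and $m=b+1$ in the second. By (N3), we have $T^i_{E(Z)}=T^i_E+T^m_{E(Z)}$ for $i\leq m$. By Proposition \ref{loss}, the last term is contained in $T^{m-p+1}_E$.
\end{proof}

We now turn to the symbols which are split by $E(X)$. We use the following standard d\'evissage (compare with \cite[Proposition 2.8]{KM}).

\begin{lem}\label{devissage}
Let $W$ be a smooth $E$-variety. Let $\rho$ be the identity or, if $W$ is projective, any idempotent correspondence on $W$. Let $\eta_r\in\rho\,\CH(X_E\times W)$ be classes whose restrictions generate $\rho\,\CH(W_{E(x)})$ for every point $x\in X_E$. Then the $\eta_r$ generate $\rho\,\CH(X_E\times W)$ as a module over $\CH(X_E)$.
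\end{lem}

\begin{proof}
For an integral closed subvariety $V\subset X_E$, we have the exact sequence
\[ \bigoplus_{V'\subsetneq V}\rho\,\CH(V'\times W)\to\rho\,\CH(V\times W)\to\rho\,\CH(W_{E(V)})\to 0. \]
The classes $[V]\cdot\eta_r$ map to generators of the last group. Induction on $\dim V$ then gives $\rho\,\CH(V\times W)=\sum_r\CH(V)\cdot\eta_r$.
\end{proof}

\begin{lem}\label{split}
Assume that $\theta_{E(X)}=0$. There exist $H_r\in T^{rb}_{E(Z)}$ for $0\leq r\leq p-1$, with $H_0=1$, such that for all $i\geq0$,
\[ T^i_{E(Z)}=\sum_{rb\leq i}H_rT^{i-rb}_E+T^{i+1}_{E(Z)}. \]
\end{lem}

\begin{proof}
Choose $\eta_r\in\rho\,\CH^{rb}(X_E\times Z)$ lifting generators of $\rho\,\CH(Z_{E(X)})$, with $\eta_0=1$. Let $x\in X_E$. The field $E(x)$ splits $D$, so $E(x)(X)$ is purely transcendental over $E(x)$. Hence $\theta_{E(x)}=0$.

Let $\Omega$ be an algebraically closed extension of $E$ containing $E(x)$ and $E(X)$. The two resulting $\Omega$-points of $X_\Omega\simeq\mathbb{P}^{q-1}$ are rationally equivalent, so $\eta_r$ has the same restriction to $Z_\Omega$ at both. By (N2), the restrictions of the $\eta_r$ at $x$ generate $\rho\,\CH(Z_{E(x)})$. Thus Lemma \ref{devissage} applies.

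Lift the image of $\eta_r$ to $T^{rb}(X_E\times Z)$, and let $H_r$ be the restriction of this lift to $X_{E(Z)}$. By \eqref{pif}, every element of $T^i_{E(Z)}$ is the restriction of a class $\pi f$ with $f\in T^i(X_E\times Z)$. Modulo $T^{i+1}(X_E\times Z)$, this class comes from
\[ \rho\,\CH^i(X_E\times Z)=\sum_r\CH^{i-rb}(X_E)\cdot\eta_r, \]
and the lemma follows.
\end{proof}

The next proposition says that splitting a single symbol of degree three cannot remove both obstructions.

\begin{prop}\label{onestep}
Assume that $d=3$ and that $D_E$ is a division algebra, and let $E'=E(Z)$. Then $D_{E'}$ is a division algebra. If $\psi_0(T^3_E)=0$ and $\psi_0(T^3_{E'})\neq 0$, then $\psi_p(T^{2p+1}_{E'})=0$. If moreover $p=2$, then $\psi_4(T^7_{E'})=0$.
\end{prop}

\begin{proof}
Here $b=p+1$. By Corollary \ref{stable}, we have $T^0_{E'}=T^0_E$, so $D_{E'}$ is a division algebra. Our assumptions imply that $T^3_{E'}\neq T^3_E$. Since $b-p+2=3$, the same corollary shows that $\theta_{E(X)}=0$.

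Let $j=p$, or let $p=2$ and $j=4$. We must show that $\psi_j$ vanishes on $T^{j+b}_{E'}$. In Lemma \ref{split} for $i=j+b$, only $r=0$ and $r=1$ occur, because $j<b$ or $p=2$. Therefore
\[ T^{j+b}_{E'}=T^{j+b}_E+H_1T^j_E+T^{j+b+1}_{E'}. \]
The first term is contained in $T^{j+3}_E$. So is the last one, by Proposition \ref{loss}. Hence $\psi_j$ vanishes on both, by Lemma \ref{lower}.

Now let $f\in T^j_E$. Lemma \ref{forms} gives
\[ \psi_j(H_1f)=\sum_{a=0}^j\psi_a(H_1)\eps_{j-a}(f)+\sum_{a=0}^j\eps_a(H_1)\psi_{j-a}(f). \]
We have $\eps_{j-a}(f)=0$ for $a>0$. Since $j\leq n(p-1)$, we also have $\eps_j(f)\in p\Lambda$ by Lemma \ref{degree}. So the first sum is zero. In the second sum, $\eps_a(H_1)=0$ for $a<3$. For $a\geq 3$, we have $f\in T_E^{(j-a)+3}$, so $\psi_{j-a}(f)=0$ by Lemma \ref{lower}. The second sum is zero as well.
\end{proof}

Finally, we need a way to kill the classes $[D]\cup(c)$.

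\begin{lem}\label{norms}
Let $L/E$ be a finite extension, and let $c\in L^\times$. There is a geometrically integral $E$-variety $W$ such that $c$ is a reduced norm of $D$ over $L\otimes_EE(W)$, and $T^i_{E(W)}=T^i_E$ for all $i$.
\end{lem}

\begin{proof}
Let $W$ be the Weil restriction to $E$ of the variety of elements of $D_L$ of reduced norm $c$. For $x\in X_E$, the field $E(x)$ splits $D$, so $W$ is isomorphic to $R_{L/E}(\mathbf{SL}_q)$ over $E(x)$. This variety is a retract of $R_{L/E}(\mathbf{GL}_q)$, which is open in an affine space. Hence $\CH(W_{E(x)})=\Lambda$. By Lemma \ref{devissage}, the map $\CH(X_E)\to\CH(X_{E(W)})$ is surjective, and we conclude by descending induction on $i$.
\end{proof}

\section{Galois cohomology and decomposability}\label{sec-main}

We now assume that $\CH^2(X)$ has non-zero torsion. By Karpenko's theorem, there is such an algebra $D$ over a suitable field $E_0$.

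We use Merkurjev's construction of fields by repeated generic splitting \cite{Me}. A \textit{tower} is a well-ordered increasing family of fields $(E_\alpha)_{\alpha\leq\beta}$ in which the term at each limit ordinal is the union of the previous ones.

\begin{lem}\label{tower}
Let $d\geq 3$. There is a tower from $E$ to a $p$-special field $F$ of cohomological dimension less than $d$, each step of which is an algebraic extension of degree prime to $p$, or the function field of a norm variety of a non-zero symbol of degree $d$.

If we also allow the extensions of Lemma \ref{norms} as steps, we may require in addition that the reduced norm of $D_L$ be surjective for every finite extension $L/F$.
\end{lem}

\begin{proof}
Well-order the symbols of degree $d$ over $E$, and split them one after the other by norm varieties, skipping those which have already become zero. For the second statement, treat in the same way all the pairs $(L,c)$ defined over $E$. All these extensions are regular. Then pass to the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group. Repeat the whole process countably many times, and let $F$ be the union.

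Every finite extension, symbol or pair $(L,c)$ over $F$ is defined at the end of one of these rounds. Hence $F$ is $p$-special, its symbols of degree $d$ vanish, and the condition on reduced norms holds in the second construction. By the norm residue theorem \cite{Vo}, $H^d(F,\mathbb{Z}/p\mathbb{Z})=0$. Since the absolute Galois group of $F$ is a pro-$p$-group, its cohomological dimension is less than $d$.
\end{proof}

\begin{prop}\label{stop}
There is an extension $E'/E_0$ such that $D_{E'}$ is a division algebra,
\[ \psi_0(T^3_{E'})\neq 0,\qquad\psi_p(T^{2p+1}_{E'})=0, \]
and, if $p=2$, $\psi_4(T^7_{E'})=0$.
\end{prop}

\begin{proof}
Let $(E_\alpha)_{\alpha\leq\beta}$ be a tower starting at $E_0$, as in the first part of Lemma \ref{tower} with $d=3$. By Corollary \ref{stable}, the group $T^0_{E_\alpha}$ does not depend on $\alpha$, so $D$ remains a division algebra throughout.

By Proposition \ref{torsion}, we have $\psi_0(T^3_{E_0})=0$. On the other hand, $H^3(E_\beta,\QZ)=0$. Peyre's theorem then shows that $\CH^2(X_{E_\beta})$ is torsion-free, that is, $\psi_0(T^3_{E_\beta})\neq 0$.

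Let $\alpha$ be the least ordinal such that $\psi_0(T^3_{E_\alpha})\neq 0$. It is not zero, and it is not a limit ordinal, since $T^3$ commutes with directed unions. The step leading to $E_\alpha$ changes $T^3$, so it is not an extension of degree prime to $p$. It is therefore given by a norm variety, and Proposition \ref{onestep} applies with $E'=E_\alpha$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
There is an extension $F/E_0$ with the following properties.
\begin{enumerate}
\item The field $F$ is $p$-special, of cohomological dimension at most three, and $D_F$ is a division algebra.
\item The group $\CH^2(X_F)$ is torsion-free. If $C$ is $\QZ$ or a finite abelian group, the map $H^d(F,C)\to H^d(F(X),C)$ is injective for all $d\geq 3$.
\item The algebra $D_F$ is not a tensor product of two algebras of degree at least three. In particular, it is not totally decomposable, and it is indecomposable if $p$ is odd.
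\end{enumerate}
If $n=2$, then $(2)$ also holds over every finite extension of $F$.
\end{thm}

\begin{proof}
Let $E'$ be as in Proposition \ref{stop}, and let $F$ be obtained from $E'$ by the second part of Lemma \ref{tower} with $d=4$. For symbols of degree four, $b=p^2+p+1$. By Corollary \ref{stable} and Lemma \ref{norms}, we get
\[ T^i_F=T^i_{E'}\quad\mbox{ for all }i\leq p^2+2. \]
The case $i=0$ completes the proof of $(1)$. Since $2p+1\leq p^2+2$, we have $\psi_p(T^{2p+1}_F)=0$, and $(3)$ follows from Theorem \ref{obstruction}.

We also have $\psi_0(T^3_F)\neq 0$, so $\CH^2(X_F)$ is torsion-free. By Peyre's theorem, the kernel of $H^3(F,\QZ)\to H^3(F(X),\QZ)$ is $[D_F]\cup F^\times$. This group is zero, because every element of $F^\times$ is a reduced norm.

By the Merkurjev--Suslin theorem, $H^2(F,\QZ)\simeq K_2(F)\otimes\QZ$ is divisible. Hence $H^3(F,\mathbb{Z}/m\mathbb{Z})$ embeds in $H^3(F,\QZ)$ for all $m$, which gives the case of a finite group $C$. For $d\geq 4$, the group $H^d(F,C)$ is zero. This proves $(2)$.

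Finally, assume that $n=2$, and let $L/F$ be finite. If $D_L$ is a division algebra, then $\psi_0(T^3_L)\neq 0$, so $\CH^2(X_L)$ is torsion-free. Otherwise, $D_L$ is split or has index $p$, and the same conclusion holds by Karpenko's theorem. The reduced norm of $D_L$ is surjective, so the preceding argument applies to $L$.
\end{proof}

When $p=2$, Theorem \ref{main} does not exclude a quaternion factor. We can exclude it if we only ask for injectivity in degree three.

\begin{thm}\label{exptwo}
Assume that $p=2$. There is a $2$-special extension $F/E_0$ of cohomological dimension at most four such that $D_F$ is an indecomposable division algebra, $\CH^2(X_F)$ is torsion-free, and $H^3(F,\QZ)\to H^3(F(X),\QZ)$ is injective.
\end{thm}

\begin{proof}
We repeat the previous proof with $d=5$ in Lemma \ref{tower}. Now $b=15$, so $T^i_F=T^i_{E'}$ for $i\leq 14$. Hence $\psi_4(T^7_F)=0$, and $D_F$ is indecomposable by Theorem \ref{obstruction}$(2)$. The other statements follow as before.
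\end{proof}

Together, the two theorems answer Question 1.

\begin{coro}\label{q1}
For every prime $p$ and every $n\geq 2$ with $p^n\geq 16$, there is an indecomposable division algebra of degree $p^n$ and exponent $p$ over a $p$-special field whose Severi--Brauer variety has torsion-free $\CH^2$.
\end{coro}

\begin{rem}
In Theorem \ref{main}, the group $\CH^i(X_F)$ has non-zero torsion for some $3\leq i\leq 2p$. Indeed, the polynomial $w$ used to prove Theorem \ref{obstruction}$(1)$ depends only on $q$. It lies in $R$ and is divisible by $h^{2p+1}$, but it does not lie in $T^{2p+1}_F$. It therefore defines a non-zero element of some $T^i_F/T^{i+1}_F$ with $i\leq 2p$ which dies over $\overline{F}$. Any lift to $\CH^i(X_F)$ is a non-zero torsion class, and this forces $i\geq 3$.
\end{rem}

\section{Cohomological invariants and decomposability}\label{sec-inv}

Let $\mathscr{A}$ be one of the following functors on field extensions of $k$: the isomorphism classes of central simple algebras of degree $q$ and exponent dividing $p$ or, when $p=2$, the isomorphism classes of such algebras with a symplectic involution. We call an object \textit{split} if its underlying algebra is split. A split symplectic involution is hyperbolic. As before, $C$ is $\QZ$ or a finite abelian group.

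\begin{defn}\label{definv}
A \textit{generalized cohomological invariant of degree $d$} of $\mathscr{A}$ consists of a subfunctor $\mathscr{B}\subset\mathscr{A}$ containing the split objects and, for every $x\in\mathscr{B}(E)$, of a subgroup $I(x)\subset H^d(E,C)$ and a class
\[ \eta(x)\in H^d(E,C)/I(x). \]
These data must be compatible with scalar extension, and both $I(x)$ and $\eta(x)$ must be zero when $x$ is split.
\end{defn}

\begin{ex}
Taking $\mathscr{B}=\mathscr{A}$ and $I=0$ gives the usual normalized invariants. The invariant of algebras of degree eight defined in \cite{GPT} corresponds to $I(A)=[A]\cup E^\times$. An invariant which is only defined when some others vanish is obtained by taking for $\mathscr{B}$ their common zero locus.

We only consider degrees $d\geq 3$. The restriction to the function field of $\SB(A)$ is injective in degree at most one, and by Amitsur's theorem its kernel on the Brauer group is generated by $[A]$ itself.
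\end{ex}

\begin{lem}\label{vanish}
Let $F$ be as in Theorem \ref{main}, and let $x\in\mathscr{A}(F)$ have underlying algebra $D_F$. Every generalized cohomological invariant of degree $d\geq 3$ which is defined at $x$ vanishes at $x$.
\end{lem}

\begin{proof}
Let $\omega\in H^d(F,C)$ represent $\eta(x)$. The object $x_{F(X)}$ is split, so $\omega_{F(X)}=0$. By Theorem \ref{main}$(2)$, we get $\omega=0$.
\end{proof}

Combining this lemma with Theorem \ref{main}$(3)$, we obtain the answer to Question 2.

\begin{coro}\label{q2}
Let $n\geq 2$ and $p^n\geq 16$. Over a suitable $p$-special field, there is a division algebra of degree $p^n$ and exponent $p$ at which all generalized cohomological invariants of degree at least three vanish whenever they are defined, and which is not totally decomposable. If $p$ is odd, this algebra is indecomposable.
\end{coro}

A division algebra of exponent two carries a symplectic involution \cite[(3.1) and (2.8)]{KMRT}. A total decomposition of this involution would decompose the algebra into quaternion algebras. This answers Question 3.

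\begin{coro}\label{q3}
Let $n\geq 4$. Over a suitable $2$-special field, there is a division algebra of degree $2^n$ with a symplectic involution at which all generalized cohomological invariants of degree at least three vanish whenever they are defined, and which is not totally decomposable.
\end{coro}

\begin{rem}
These corollaries also apply to invariants defined over an arbitrary base field of characteristic zero, with coefficients in any finite Galois module. It suffices to take for $k$ an algebraic closure of that field.
\end{rem}

\begin{rem}
Three points are not settled here. Our results say nothing about degrees eight and nine. For $p=2$, we do not know whether the algebra of Theorem \ref{main} can be chosen without a quaternion factor. For odd $p$, we do not know whether an indecomposable division algebra of exponent $p$ and degree greater than $p$ exists in cohomological dimension two: once the torsion in $\CH^2$ has disappeared, Proposition \ref{onestep} no longer controls the splitting of further symbols of degree three.
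\end{rem}

\end{document}
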